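\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb,mathtools,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\imax}{i_{\text{max}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}

\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}
\newtheorem{thr}{Theorem}
\newtheorem{lem}[thr]{Lemma}
\newtheorem{cor}[thr]{Corollary}
\newtheorem{prop}[thr]{Proposition}
\newtheorem{question}[thr]{Question}

\title{The minimum number of maximal independent sets in twin-free graphs without large cliques}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cambie and Wagner proved that a twin-free bipartite graph with $n$ vertices, none of them isolated, has at least $\lceil n/2\rceil+1$ maximal independent sets. They conjectured that the same holds for triangle-free graphs, and that for even $n$ only bipartite graphs attain the bound. We prove both parts of this conjecture. We also treat the two larger families of classes that they asked about. For twin-free $r$-partite graphs with $r\ge3$, the minimum is $(r^{r-2}n)^{1/(r-1)}$ up to an additive constant. For twin-free $K_4$-free graphs it is $\exp(\Theta(\sqrt{\log n}\,\log\log n))$, and for every larger forbidden clique we determine its logarithm up to a factor $(\log\log n)^{o(1)}$.
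\end{abstract}

\section{Introduction}

\subsection{History on the number of maximal independent sets}

We write $\imax(G)$ for the number of maximal independent sets of a graph $G$. The largest value of $\imax$ for a given order was found by Moon and Moser~\cite{MM65} for arbitrary graphs, by Wilf~\cite{Wilf86} for trees, and by Hujter and Tuza~\cite{HT93} for triangle-free graphs.

To ask for the smallest value, one has to take care of \emph{twins}, that is, vertices with the same open neighbourhood. Two vertices lie in the same maximal independent sets precisely when they are twins~\cite{CW24}, and adding a twin leaves $\imax$ unchanged. One therefore considers \emph{twin-free} graphs. Taletski\u{\i} and Malyshev~\cite{TM20} determined the minimum of $\imax$ for twin-free trees. Cambie and Wagner~\cite{CW24} proved that a twin-free graph of order $n$ without isolated vertices and with $\imax(G)=k$ satisfies the sharp bounds
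\begin{equation}\label{eq:CW}
n\le 2^{k-1}+k-2 \quad\text{in general,}\qquad n\le 2k-2\quad\text{if $G$ is bipartite.}
\end{equation}
They conjectured that the second bound extends to triangle-free graphs, and they asked what happens between the two bounds, for $r$-partite graphs and for graphs of bounded clique number. We are not aware of later progress on these problems. In related work, Tian and Tu~\cite{TT24} minimized $\imax$ over trees and unicyclic graphs with given order and independence number, and Groshaus and Montero~\cite{GM15} minimized the number of bicliques in twin-free triangle-free graphs.

\subsection{The minimum when large cliques are excluded}

Our first result confirms the conjecture of Cambie and Wagner, including its statement on equality. It is proven in Section~\ref{sec:K3}, where we delete the neighbourhood of a vertex and count the maximal independent sets that are lost in two different ways.

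\begin{thr}\label{thr:K3}
Every twin-free triangle-free graph $G$ of order $n\ge2$ without isolated vertices satisfies $\imax(G)\ge\lceil n/2\rceil+1$. This is sharp for every $n$. If $n$ is even and equality holds, then $G$ is bipartite.
\end{thr}

Thus bounding the chromatic number by $2$ and bounding the clique number by $2$ lead to the same minimum. From $3$ onwards, the two problems have very different answers. Let $f_r(n)$ be the minimum of $\imax$ over twin-free $r$-partite graphs of order $n$. In Section~\ref{sec:partite} we determine it up to an additive constant, by encoding most vertices as cliques in an auxiliary graph on the maximal independent sets.

\begin{thr}\label{thr:partite}
Let $r\ge3$. For all sufficiently large $n$,
$$(r^{r-2}n)^{\frac1{r-1}}-r^{r-1}\le f_r(n)\le (r^{r-2}n)^{\frac1{r-1}}+r+1 .$$
\end{thr}

Let $g_r(n)$ be the minimum of $\imax$ over twin-free graphs of order $n$ with clique number at most $r$. For $r\ge 3$ it is smaller than every positive power of $n$, and its growth is governed by off-diagonal Ramsey numbers. All logarithms are natural.

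\begin{thr}\label{thr:clique}
For every $r\ge3$ there is a constant $c_r>0$ such that, as $n\to\infty$,
$$c_r(\log n)^{\frac1{r-1}}(\log\log n)^{\frac{2r-4}{r-1}}\le\log g_r(n)\le(\log n)^{\frac1{r-1}}(\log\log n)^{\frac{2r-4}{r-1}+o(1)} .$$
Moreover, $\log g_3(n)=\Theta(\sqrt{\log n}\,\log\log n)$.
\end{thr}

The proof is in Section~\ref{sec:clique}. The upper bound for $r\ge4$ uses recent preprints on Ramsey numbers, and nothing else in the paper depends on them. The constructions for Theorems~\ref{thr:partite} and~\ref{thr:clique} have no isolated vertices, so it makes no difference whether these are allowed.

In Section~\ref{sec:conc} we answer the question of~\cite{CW24} on the vertex covering number up to a polynomial factor, and state what remains open.

\section{Twin-free triangle-free graphs}\label{sec:K3}

We write MIS for maximal independent set. For a vertex set $D$, we let $N(D)$ be the union of the neighbourhoods of its vertices. The \emph{trace} of an MIS $J$ on a set $Y$ is $J\cap Y$. We will use the following observation several times:
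\begin{equation}\label{eq:trace}
\text{if $Y$ and $D$ are independent, then $Y\setminus N(D)$ is the trace of an MIS on $Y$.}
\end{equation}
Indeed, any MIS that contains the independent set $D\cup(Y\setminus N(D))$ has this trace.

Our first lemma holds in all graphs and is needed again in Section~\ref{sec:clique}. It is the standard monomial argument for the Sauer--Shelah lemma, as in Anstee, R\'onyai and Sali~\cite{ARS02}, applied to neighbourhoods.

\begin{lem}\label{lem:complex}
Let $Y$ be a non-empty independent set in a graph $G$, and suppose that no two vertices of $Y$ are twins. There is a family $\Delta$ of subsets of $V(G)\setminus Y$, closed under taking subsets, such that
\begin{enumerate}[label=(\alph*)]
\item $|\Delta|=|Y|$,
\item every $D\in\Delta$ is contained in $N(y)$ for some $y\in Y$, and
\item the sets $Y\setminus N(D)$ for $D\in\Delta$ are non-empty and distinct.
\end{enumerate}
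\end{lem}

\begin{proof}
For $D\subseteq V(G)\setminus Y$, let $x_D\in\mathbb{R}^Y$ be the indicator function of $Y\setminus N(D)$, so that $x_Dx_{D'}=x_{D\cup D'}$. The functions $x_{\{v\}}$ separate the points of $Y$, hence the $x_D$ span $\mathbb{R}^Y$. Number the vertices outside $Y$ as $v_1,v_2,\ldots$, and order the sets $D$ by the value of $\sum_{v_i\in D}2^i$. Let $\Delta$ consist of those $D$ for which $x_D$ is not a linear combination of the functions of earlier sets. The $x_D$ with $D\in\Delta$ form a basis, which gives (a) and (c).

Suppose that $D'\subseteq D$ and that $x_{D'}$ is a combination of functions $x_E$ with $E$ earlier than $D'$. Multiplying by $x_{D\setminus D'}$ expresses $x_D$ through the sets $E\cup(D\setminus D')$, which are earlier than $D$. So $\Delta$ is closed under taking subsets. Finally, if $D$ is contained in no $N(y)$, then $\prod_{v\in D}(1-x_{\{v\}})=0$. Expanding the product shows that $D\notin\Delta$, which proves (b).
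\end{proof}

In a triangle-free graph every member of $\Delta$ is independent by (b). Together with~\eqref{eq:trace}, this gives the following.

\begin{cor}\label{cor:traces}
Let $Y$ be an independent set in a triangle-free graph, and suppose that no two vertices of $Y$ are twins. Then the MISs have at least $|Y|$ different non-empty traces on $Y$.
\end{cor}

Next we add one vertex at a time, as in the enumeration algorithm of Tsukiyama et al.~\cite{TIAS77}. Let $w$ be a vertex of $G$. Every MIS of $G-w$ extends to exactly one MIS of $G$, and these extensions are distinct. We call the other MISs of $G$ \emph{new at $w$}. They are the MISs $J$ that contain $w$ and for which $J\setminus\{w\}$ is not maximal in $G-w$. A \emph{twin class} is a maximal set of vertices with the same neighbourhood. A twin class of $G-w$ is \emph{split} by $w$ if it contains both a neighbour and a non-neighbour of $w$.

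\begin{lem}\label{lem:split}
Let $G$ be triangle-free, and suppose that $w$ splits exactly $s$ twin classes of $G-w$. Then at least $s$ MISs of $G$ are new at $w$ and meet a split class. In particular, $\imax(G)\ge\imax(G-w)+s$.
\end{lem}

\begin{proof}
In the $i$-th split class, choose a neighbour $x_i$ and a non-neighbour $y_i$ of $w$. Since $G$ is triangle-free, $x_i$ has no neighbour in $N(w)$, and so neither has $y_i$. This has two consequences. First, $y_1,\ldots,y_s$ still have distinct neighbourhoods in $H=G-N[w]$. Second, they form an independent set, because an edge $y_iy_j$ would give the edge $y_ix_j$.

By Corollary~\ref{cor:traces}, at least $s$ MISs $J$ of $H$ contain some $y_i$. For each of them $J\cup\{w\}$ is an MIS of $G$. It is new at $w$, since $J\cup\{x_i\}$ is independent.
\end{proof}

\subsection{Proof of Theorem~\ref{thr:K3}}

The bipartite examples in~\cite{CW24} show that the bound is sharp. What remains can be stated as follows.

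\begin{customthm}{\ref{thr:K3}}
Let $G$ be a twin-free triangle-free graph of order $n\ge2$ without isolated vertices, and let $k=\imax(G)$. Then $n\le2k-2$, and equality implies that $G$ is bipartite.
\end{customthm}

\begin{proof}
We use induction on $n$. Let $v$ be a vertex of minimum degree $d$, and put $A=N(v)$ and $R=V(G)\setminus N[v]$. The set $A$ is independent. If $R$ is empty, then $G$ is a twin-free star, so $G=K_2$ and we are done. Assume that $R\ne\emptyset$. No vertex $u$ is isolated in $G[R]$, since $N(u)\subseteq A$ would make $u$ a twin of $v$ by the choice of $v$.

Let $G'$ be obtained from $G[R]$ by keeping one vertex of each twin class of $G[R]$. Let $n'$ be its order and $k'=\imax(G')=\imax(G[R])$. By the induction hypothesis,
\begin{equation}\label{eq:ind}
n'\le 2k'-2.
\end{equation}
Exactly $k'$ MISs of $G$ contain $v$, and the others are those that meet $A$. So Corollary~\ref{cor:traces} yields
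\begin{equation}\label{eq:first}
d\le k-k'.
\end{equation}

For a second estimate, add an isolated vertex $z$ to $G$. The resulting graph $G^+$ is twin-free and has $k$ MISs. Take any ordering $w_1,\ldots,w_d$ of $A$, put $U=R\cup\{v,z\}$, and let $G_i$ be the subgraph of $G^+$ induced by $U\cup\{w_1,\ldots,w_i\}$. Then $\imax(G_0)=k'$ and $G_d=G^+$. Let $s_i$ be the number of twin classes of $G_{i-1}$ that are split by $w_i$.

Partition $U$ according to neighbourhoods in $G_i$. For $i=0$ there are $n'+1$ parts, one of which is $\{v,z\}$. For $i=d$ there are $|U|=n+1-d$ parts. In step $i$ the number of parts grows by at most $s_i$. Hence Lemma~\ref{lem:split} gives
\begin{equation}\label{eq:second}
n-d-n'\le\sum_{i=1}^d s_i\le\sum_{i=1}^d\big(\imax(G_i)-\imax(G_{i-1})\big)=k-k'.
\end{equation}
The sum of \eqref{eq:ind}, \eqref{eq:first} and~\eqref{eq:second} is $n\le 2k-2$.

Now suppose that $n=2k-2$. Then equality holds in \eqref{eq:ind} and~\eqref{eq:first}, and it holds throughout~\eqref{eq:second} for every ordering of $A$. By the induction hypothesis $G'$ is bipartite, and hence so is $G[R]$. Let $P,Q$ be the classes of a bipartition of $G[R]$, and let $P'\subseteq P$ and $Q'\subseteq Q$ be the corresponding classes of $G'$. Note that twins of $G[R]$ have a common neighbour, so they lie in the same class.

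We first find a vertex $a\in P$ adjacent to all of $Q$ and a vertex $b\in Q$ adjacent to all of $P$, by an argument from~\cite{CW24}. With neighbourhoods taken in $G'$, the sets
$$I_u=(Q'\setminus N(u))\cup\{u'\in P' \mid N(u')\subseteq N(u)\},\qquad u\in P',$$
are distinct MISs of $G'$, and they differ from the MIS $Q'$. So $|P'|\le k'-1$, and likewise $|Q'|\le k'-1$. As $n'=2k'-2$, both are equalities. The MIS $P'$ must therefore be one of the sets $I_u$, and we can take $a=u$. The vertex $b$ is found in the same way.

By Corollary~\ref{cor:traces} and equality in~\eqref{eq:first}, the MISs of $G$ that meet $A$ have distinct traces on $A$. In particular, only one MIS contains $A$. Since $a$ and $b$ are adjacent, the sets $A\cup\{a\}$ and $A\cup\{b\}$ cannot both be independent. By symmetry we may assume that $a$ has a neighbour $w'\in A$. Since $G$ is triangle-free, $w'$ has no neighbour in $Q$.

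Suppose that some $w\in A$ has a neighbour in $Q$. Order $A$ with $w_1=w$ and $w_2=w'$, and consider the independent set
$$J=Q\cup\{w',z\}.$$
It is an MIS of $G_2$, because $w$ and all vertices of $P$ have a neighbour in $Q$, while $v$ is adjacent to $w'$. It is new at $w'$, because $Q\cup\{v,z\}$ is independent.

Every twin class of $G_1$ that is split by $w'$ contains a neighbour of $w'$, and thus a vertex of $P\cup\{v\}$. No such vertex is a twin in $G_1$ of a vertex of $Q\cup\{z\}$. Indeed, the vertices of $P$ have a neighbour in $Q$, the vertices of $Q$ have a neighbour in $P$, the neighbourhood of $v$ is $\{w\}$, and $z$ is isolated. So $J$ meets no split class, and Lemma~\ref{lem:split} gives $\imax(G_2)\ge\imax(G_1)+s_2+1$. This contradicts equality in~\eqref{eq:second}.

Hence there is no edge between $A$ and $Q$, and $G$ is bipartite with classes $A\cup Q$ and $P\cup\{v\}$.
\end{proof}

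For even $n$, the extremal triangle-free graphs are therefore exactly the extremal bipartite graphs, which are described by binary matrices in~\cite[Section~3]{CW24}. For odd $n$, the table in that section shows that non-bipartite extremal graphs do occur.

\section{Twin-free $r$-partite graphs}\label{sec:partite}

We begin with a construction that serves for both Theorem~\ref{thr:partite} and Theorem~\ref{thr:clique}. Let $F$ be a graph on $[N]$ and let $m\ge1$. Let $\A$ be a set of non-zero vectors in $\{0,1,\ldots,m\}^N$ that contains all $Nm$ vectors with exactly one non-zero coordinate. The graph $G(F,m,\A)$ has vertices $b_{j,t}$ for $j\in[N]$ and $t\in[m]$, and an independent set $Y=\{y_a\mid a\in\A\}$. We join $b_{j,t}$ to $b_{l,s}$ if $jl\in E(F)$, and to $y_a$ if $t\le a_j$. The extremal graph for the first bound in~\eqref{eq:CW} is the case where $F=K_{k-1}$, $m=1$ and $\A$ contains all non-zero vectors.

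\begin{prop}\label{prop:constr}
The graph $G(F,m,\A)$ is twin-free and has no isolated vertices. It has at most $\sum_I m^{|I|}$ MISs, where $I$ runs over all independent sets of $F$, including the empty set.
\end{prop}

\begin{proof}
The vertices $y_a$ have distinct non-empty neighbourhoods, all disjoint from $Y$. The vertices $b_{j,t}$ have distinct non-empty neighbourhoods in $Y$, as is seen from the vectors with one non-zero coordinate. This proves the first statement.

An MIS $J$ is determined by $J\setminus Y$. If it contains $b_{j,t}$, then it contains $b_{j,s}$ for all $s\ge t$, since $N(b_{j,s})\subseteq N(b_{j,t})$. So $J$ is determined by the set of indices $j$ that occur in it, which is independent in $F$, together with the smallest $t$ for each of them.
\end{proof}

Take $F=K_r$, and only use vectors that have a zero coordinate. Then the graph is $r$-partite: give $b_{j,t}$ the colour $j$, and give $y_a$ a colour $j$ with $a_j=0$. It has at most $rm+1$ MISs. Its order can be any integer from $2rm$ to $rm+(m+1)^r-m^r-1$, and the latter number is at least $rm^{r-1}$. For $r\ge 3$ and large $n$, the choice $m=\lceil(n/r)^{1/(r-1)}\rceil$ thus gives the upper bound in Theorem~\ref{thr:partite}.

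\subsection{Proof of the lower bound in Theorem~\ref{thr:partite}}

We prove the following inequality, which is valid for all $n$.

\begin{prop}\label{prop:partite}
Let $r\ge3$. A twin-free $r$-partite graph $G$ of order $n$ with $\imax(G)=k$ satisfies
$$n\le\frac{k^{r-1}}{r^{r-2}}+r(r-1)k^{r-2}.$$
\end{prop}

The right-hand side is at most $(k+r^{r-1})^{r-1}/r^{r-2}$, so the lower bound in Theorem~\ref{thr:partite} follows.

Let $V_1,\ldots,V_r$ be the colour classes of $G$. We will build MISs greedily, and the order in which the classes are visited matters. Fix points $P_1,\ldots,P_r$ in the plane such that the $\binom r2$ differences $P_j-P_i$ with $i<j$ are pairwise linearly independent. For $i\ne j$, define a linear order on $[r]\setminus\{i,j\}$ by
$$l\prec_{ij}l'\iff\det(P_j-P_i,\,P_{l'}-P_l)>0 .$$
Since the determinant is antisymmetric,
\begin{equation}\label{eq:orders}
\text{no four distinct colours $i,j,i',j'$ satisfy both $j'\prec_{ij}i'$ and $j\prec_{i'j'}i$.}
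\end{equation}

For $v\in V_i$ and $j\ne i$, define $M_j(v)$ as follows. Start with $V_j\setminus N(v)$. Add all vertices of $V_i$ that have no neighbour in this set. Then visit the other classes in the order $\prec_{ij}$, each time adding all vertices of the class that have no neighbour in the current set. The resulting independent set $M_j(v)$ contains $v$. It is an MIS, and
\begin{equation}\label{eq:gate}
M_j(v)\cap V_j=V_j\setminus N(v).
\end{equation}
In particular, $v$ is determined by $i$ and the sets $M_j(v)$, $j\neq i$. Put
$$Q_j(v)=V_i\cap\bigcap_{l\ne i,j}M_l(v),$$
and call $v$ \emph{degenerate} if $Q_j(v)\subseteq M_j(v)$ for some $j\ne i$.

\begin{lem}\label{lem:deg}
There are at most $r(r-1)k^{r-2}$ degenerate vertices.
\end{lem}

\begin{proof}
Let $v\in V_i$ with $Q_j(v)\subseteq M_j(v)$. Since $v\in Q_j(v)$, it follows from~\eqref{eq:gate} that $N(v)\cap V_j=N(Q_j(v))\cap V_j$. So $N(v)$, and hence $v$, is determined by $i$, $j$ and the $r-2$ MISs $M_l(v)$ with $l\ne i,j$.
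\end{proof}

For every non-degenerate vertex $v\in V_i$ and every $j\neq i$, we give the MIS $M_j(v)$ the \emph{label} $(i,j)$. An MIS may receive several labels, but only in a very restricted way.

\begin{lem}\label{lem:labels}
If an MIS $M$ has the labels $(i,j)$ and $(i',j')$, then $j'=j$ or $(i',j')=(j,i)$.
\end{lem}

\begin{proof}
Write $M=M_j(v)=M_{j'}(v')$ with non-degenerate vertices $v\in V_i$ and $v'\in V_{i'}$. Choose $u\in Q_{j'}(v')\setminus M$. For $l\ne i',j'$ we have $M\cap V_l\subseteq V_l\setminus N(v')\subseteq M_l(v')$, and $M_l(v')$ contains $u$. So all neighbours of $u$ in $M$ lie in $V_{j'}$.

Now consider why $u\in V_{i'}$ was left out in the construction of $M_j(v)$. If $i'=i$, then $u$ has a neighbour in $M\cap V_j$, so $j'=j$. If $i'=j$, then $u$ is adjacent to $v$, so $j'=i$. If $i'\notin\{i,j\}$, then $u$ has a neighbour in $M$ in a class visited before $V_{i'}$, so $j'\in\{i,j\}$ or $j'\prec_{ij}i'$. The same statements hold with the two labels interchanged. In particular, $j'=i$ implies $i'=j$.

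Hence, if $j'\ne j$ and $(i',j')\ne(j,i)$, the four colours are distinct and satisfy both $j'\prec_{ij}i'$ and $j\prec_{i'j'}i$. This contradicts~\eqref{eq:orders}.
\end{proof}

By Lemma~\ref{lem:labels}, a labelled MIS is of one of two kinds. Either all its labels have the same second entry $j$, and we say that it has \emph{type $j$}. Or its labels are exactly $(i,j)$ and $(j,i)$, and we say that it has \emph{type $\{i,j\}$}. No MIS has two labels with the same first entry.

Let $\Gamma$ be the graph on the $k$ MISs in which two of them are adjacent if they have labels $(i,j)$ and $(i,l)$, respectively, for some $i$ and some $j\ne l$.

\begin{lem}\label{lem:Gamma}
The graph $\Gamma$ is $K_{r+1}$-free. The sets $K(v)=\{M_j(v)\mid j\ne i\}$, where $i\in[r]$ and $v\in V_i$ is non-degenerate, are distinct cliques of order $r-1$ in $\Gamma$.
\end{lem}

\begin{proof}
Adjacent MISs have different types. If these types are $\{i,j\}$ and $\{i',j'\}$, then the two pairs intersect. If they are $\{i,j\}$ and $l$, then $l\notin\{i,j\}$. Consider a clique in which $s$ members have a single colour as their type. The types of the other members are pairwise intersecting $2$-subsets of the remaining $r-s$ colours. They form a star or a triangle, so there are at most $r-s$ of them. Hence the clique has at most $r$ members.

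The labels show that $K(v)$ is a clique of order $r-1$. Suppose that $K(v)=K(v')$ for non-degenerate vertices $v\in V_i$ and $v'\in V_{i'}$. If $i=i'$, then the labels force $M_j(v)=M_j(v')$ for all $j\ne i$, so $v=v'$.

If $i\ne i'$, then $M_{i'}(v)=M_j(v')$ for some $j\ne i'$. This MIS has the labels $(i,i')$ and $(i',j)$, so $j=i$ by Lemma~\ref{lem:labels}. Choose a colour $l\notin\{i,i'\}$. The set $M_l(v)$ belongs to $K(v')$, so it contains $v'$. Therefore
$$Q_{i'}(v)\subseteq M_l(v)\cap V_i\subseteq V_i\setminus N(v')\subseteq M_i(v')=M_{i'}(v),$$
and $v$ is degenerate, a contradiction.
\end{proof}

By Zykov's theorem~\cite{Zykov49}, a $K_{r+1}$-free graph on $k$ vertices has at most $\binom rs(k/r)^s$ cliques of order $s$ for every $s\le r$. Taking $s=r-1$, we see that $G$ has at most $k^{r-1}/r^{r-2}$ non-degenerate vertices. Together with Lemma~\ref{lem:deg}, this proves Proposition~\ref{prop:partite} and Theorem~\ref{thr:partite}. \qed

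\section{Twin-free graphs of bounded clique number}\label{sec:clique}

Throughout this section $r\ge3$ is fixed, and implied constants may depend on it. Again we start with the construction. Let $R(r,t)$ be the Ramsey number of $K_r$ versus an independent set of size $t$.

\begin{prop}\label{prop:ramsey}
Suppose that $R(r,t)=\Omega(t^{r-1}/(\log t)^\beta)$ for a constant $\beta\ge1$. Then
$$\log g_r(n)=O\Big((\log n)^{\frac1{r-1}}(\log\log n)^{\frac{\beta+r-2}{r-1}}\Big).$$
\end{prop}

\begin{proof}
Let $t=\big\lceil C(\log n)^{\frac1{r-1}}(\log\log n)^{\frac{\beta-1}{r-1}}\big\rceil$ and $N=R(r,t)-1$. If the constant $C$ is large enough, then $N\log t\ge\log n$ for all large $n$. We also have $N\le t^{r-1}$ by the Erd\H{o}s--Szekeres bound. Hence $2Nt\le n\le t^N$ for large $n$.

Let $F$ be a $K_r$-free graph on $N$ vertices with no independent set of size $t$. We can choose $\A$ such that $G(F,t,\A)$ has exactly $n$ vertices. Removing the independent set $Y$ from this graph leaves a blow-up of $F$, so its clique number is at most $r$. By Proposition~\ref{prop:constr}, it is twin-free and has at most $(Nt+1)^t=e^{O(t\log t)}$ MISs.
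\end{proof}

For $r=3$ we can take $\beta=1$ by Kim's theorem~\cite{Kim95}. For $r\ge4$ and every $\varepsilon>0$ we can take $\beta=r-2+\varepsilon$. This is proven in the preprints~\cite{OAI5,OAIs} for $r\ge5$, and was deduced from them for $r=4$ by Chen~\cite{Chen26} and by Lin and Zhang~\cite{LZ26}. These values give the upper bounds in Theorem~\ref{thr:clique}. The earlier value $\beta=2r-4$ of Brada\v{c}~\cite{Bradac26} already suffices for $\log g_r(n)=(\log n)^{1/(r-1)+o(1)}$.

\subsection{Proof of the lower bound in Theorem~\ref{thr:clique}}

We need a weighted inequality for graphs with few independent sets. Let $H$ be a graph in which every vertex $v$ is assigned a real number $\lambda_v\ge1$. Define
$$Z(H)=\sum_{I\text{ independent}}\ \prod_{v\in I}\lambda_v,\qquad w_v=1+\log\lambda_v,\qquad\varphi_s(L)=\frac{L^{s-1}}{(\log L)^{2s-4}} .$$
The \emph{weight} $w(S)$ of a vertex set $S$ is $\sum_{v\in S}w_v$.

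\begin{lem}\label{lem:weighted}
For every $s\ge2$ there is a constant $C_s\ge1$ with the following property. If $H$ is $K_s$-free, $L\ge2$ and $Z(H)\le e^L$, then $w(V(H))\le C_s\varphi_s(L)$.
\end{lem}

For $s=3$ and $\lambda_v\equiv1$, this is, up to the constant, the lower bound of Cooper, Dutta and Mubayi~\cite{CDM14} on the number of independent sets in a triangle-free graph. The proof adapts the sampling argument by which Ajtai, Koml\'os and Szemer\'edi~\cite{AKS80} bounded $R(s,t)$. It uses the following result of theirs (see also~\cite{Shearer83}): there is a constant $c>0$ such that, for every $d\geq 2$, a triangle-free graph of order $N$ and maximum degree at most $d$ has an independent set of size at least $cN(\log d)/d$.

\begin{proof}
We have $1+\lambda_v\ge2\sqrt{\lambda_v}\ge e^{w_v/2}$. So every independent set $I$ satisfies $e^L\ge\prod_{v\in I}(1+\lambda_v)\ge e^{w(I)/2}$, that is,
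\begin{equation}\label{eq:indweight}
w(I)\le2L.
\end{equation}
This settles the case $s=2$, and we continue by induction on $s$. Let $s\ge3$. At the cost of increasing $C_s$, we may assume that $L$ is large.

Passing to an induced subgraph does not increase $Z$. By the induction hypothesis, every neighbourhood has weight at most $B=C_{s-1}\varphi_{s-1}(L)$, and we note that $B\ge L$. The common neighbourhood of two adjacent vertices has weight at most $B'$, where $B'=0$ if $s=3$ and $B'=C_{s-2}\varphi_{s-2}(L)$ otherwise. In both cases $B'/B=O((\log L)^2/L)$. We have to show that $w(V(H))=O(BL/(\log L)^2)$.

Put $d=L^{1/4}$, and call $v$ \emph{heavy} if $w_v\ge d$. Every vertex has at most $B/d$ heavy neighbours, so the heavy vertices can be partitioned into at most $B/d+1$ independent sets. By~\eqref{eq:indweight}, their total weight is $O(BL/d)$, which is small enough.

Let $W$ be the total weight of the other vertices. Keep each of them independently with probability $p_v=dw_v/B\le L^{-1/2}$, and let $H'$ be the subgraph induced by the vertices that are kept. Let $n'$, $e'$ and $t'$ be its numbers of vertices, edges and triangles, and let $\mu=\E n'=dW/B$. Then
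$$\E e'\le\frac{\mu d}2,\qquad\E t'\le\mu\cdot d\cdot\frac{dB'}B\le\frac\mu4 .$$
Delete from $H'$ the vertices of degree greater than $2d$, of which there are at most $e'/d$, and delete one vertex from every triangle. Applying the result of~\cite{AKS80} to what is left, we find that the independence number of $H'$ satisfies
$$\E\alpha(H')\ge\frac{c\log(2d)}{2d}\,\E\Big[n'-\frac{e'}d-t'\Big]\ge\frac{c\mu\log(2d)}{8d}=\Omega\Big(\frac{W\log L}B\Big).$$
On the other hand, summing over the independent sets $I$ of $H$ without heavy vertices,
$$\E\big[L^{\alpha(H')/2}\big]\le\sum_I\prod_{v\in I}\big(p_vL^{1/2}\big)\le Z(H)\le e^L .$$
By Jensen's inequality, $\E\alpha(H')\le2L/\log L$. Comparing the two estimates gives $W=O(BL/(\log L)^2)$.
\end{proof}

Now let $G$ be a twin-free graph of large order $n$ with clique number at most $r$. Put $k=\imax(G)$ and $L=\log k$. As $n<2^k$, we may assume that $L$ is large too. The MISs cover $V(G)$, so one of them, say $Y$, has at least $n/k$ vertices. Let $\Delta$ be the family given by Lemma~\ref{lem:complex}. By part (b), every member of $\Delta$ induces a $K_r$-free subgraph. By part (c) and~\eqref{eq:trace}, at most $k$ members of $\Delta$ are independent.

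Choose $D\in\Delta$ uniformly at random, and reveal it vertex by vertex in a fixed order. For $v\in V(G)\setminus Y$, let $q_v$ be the conditional probability that $v\in D$, given what was revealed before $v$. For $v\in D$, put $\lambda_v=1/q_v$. This turns $G[D]$ into a random weighted graph, whose weight controls $|\Delta|$.

\begin{lem}\label{lem:entropy}
We have $\log|\Delta|\le\E\,w(D)$ and $\E Z(G[D])\le k$.
\end{lem}

\begin{proof}
The binary entropy function $h(q)=-q\log q-(1-q)\log(1-q)$ is at most $q-q\log q$. By the chain rule for entropy,
$$\log|\Delta|=\sum_v\E\,h(q_v)\le\sum_v\E\big[q_v-q_v\log q_v\big]=\E\sum_{v\in D}(1+\log\lambda_v)=\E\,w(D).$$

For the second inequality, put $X_v=\lambda_v$ if $v\in D$ and $X_v=0$ otherwise. The conditional expectation of $X_v$, given what was revealed before $v$, is at most $1$. Hence $\E\prod_{v\in I}X_v\le1$ for every set $I\subseteq V(G)\setminus Y$. Since $\Delta$ is closed under taking subsets, this product vanishes unless $I\in\Delta$. Summing over the at most $k$ independent members of $\Delta$ gives $\E Z(G[D])\le k$.
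\end{proof}

Let $T=\max\{0,\log Z(G[D])-L\}$. By Lemma~\ref{lem:entropy}, $\E e^T\le1+\E Z(G[D])/k\le2$, and so $\E(1+T)^{r-1}=O(1)$. Lemma~\ref{lem:weighted} gives
$$w(D)\le C_r\varphi_r(L+T)\le C_r\varphi_r(L)(1+T)^{r-1}.$$
Since $|\Delta|=|Y|\ge n/k$, we conclude that
$$\log n\le L+\log|\Delta|\le L+\E\,w(D)=O\Big(\frac{L^{r-1}}{(\log L)^{2r-4}}\Big).$$
In particular, $\log L=\Omega(\log\log n)$, and therefore $L^{r-1}=\Omega\big(\log n\,(\log\log n)^{2r-4}\big)$. This is the lower bound in Theorem~\ref{thr:clique}. For $r=3$ it matches Proposition~\ref{prop:ramsey} with $\beta=1$ up to a constant factor, which completes the proof. \qed

\section{Further thoughts}\label{sec:conc}

Cambie and Wagner also asked how large the vertex covering number $\tau(G)$ of a twin-free graph with $\imax(G)=k$ can be, and suggested $O(k^2)$ as a candidate. The answer is $2^{k/2+O(\log k)}$. So although such a graph can have about $2^{k-1}$ vertices, all but $k^32^{k/2}$ of them always lie in one independent set.

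\begin{prop}
For $k\ge4$, the maximum of $\tau(G)$ over twin-free graphs with $\imax(G)=k$ lies between $2^{\lfloor k/2\rfloor-1}$ and $k^32^{k/2}$.
\end{prop}

\begin{proof}
For the lower bound, take extremal graphs for the first inequality in~\eqref{eq:CW} with $\lfloor k/2\rfloor$ and $\lceil k/2\rceil$ MISs, and add all edges between them. The result is twin-free and has $k$ MISs, and every vertex cover contains one of the two graphs entirely.

For the upper bound, colour each vertex with an MIS that contains it. For every ordered pair $(I,J)$ of MISs, partition the vertices $v$ of colour $I$ according to $J\setminus N(v)$. By~\eqref{eq:trace}, each of these $k^2$ partitions has at most $k$ parts. It suffices to show that the parts of size at most $2^{k/2}$ together form a vertex cover.

Let $uv$ be an edge whose ends have colours $I$ and $J$. Let $P$ be the part of $u$ for $(I,J)$, and let $Q$ be the part of $v$ for $(J,I)$. Every vertex of $P$ is adjacent to $v$, and hence to all of $Q$. So no MIS meets both $P$ and $Q$, and one of the two sets meets at most $k/2$ MISs. Since a vertex is determined by the MISs that contain it, this set has at most $2^{k/2}$ vertices.
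\end{proof}

Theorem~\ref{thr:partite} leaves an additive constant undetermined, and we have not been able to remove it. The construction in Section~\ref{sec:partite} also works when the $j$-th coordinate ranges over $\{0,\ldots,m_j\}$, which suggests the following exact answer.

\begin{question}
Let $k,r\ge2$, and let $m_1,\ldots,m_r$ be non-negative integers with sum $k-1$ that differ by at most $1$. Does every twin-free $r$-partite graph without isolated vertices and with $\imax(G)=k$ have at most
$$\prod_{j=1}^r(m_j+1)-\prod_{j=1}^rm_j+k-2$$
vertices?
\end{question}

For $r=2$ and for $r\ge k$, these are the two bounds in~\eqref{eq:CW}. For fixed $r\geq 3$, Proposition~\ref{prop:partite} confirms the bound up to an error of $O(k^{r-2})$. For $r=3$ the expression equals $\lfloor(k+2)^2/3\rfloor-3$.

In Theorem~\ref{thr:clique}, a factor $(\log\log n)^{o(1)}$ remains for $r\ge4$. By Proposition~\ref{prop:ramsey}, it can be replaced by a constant if $R(r,t)=\Omega(t^{r-1}/(\log t)^{r-2})$, that is, if the upper bound of~\cite{AKS80} on $R(r,t)$ has the right order of magnitude.

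\begin{thebibliography}{99}

\bibitem{AKS80} M.~Ajtai, J.~Koml\'os and E.~Szemer\'edi. A note on Ramsey numbers. \emph{J. Combin. Theory Ser. A}, 29:354--360, 1980.

\bibitem{ARS02} R.~P. Anstee, L.~R\'onyai and A.~Sali. Shattering news. \emph{Graphs Combin.}, 18:59--73, 2002.

\bibitem{Bradac26} D.~Brada\v{c}. Off-diagonal Ramsey numbers. arXiv:2605.28793, 2026.

\bibitem{CW24} S.~Cambie and S.~Wagner. The minimum number of maximal independent sets in twin-free graphs. \emph{Electron. J. Combin.}, 31(4):P4.71, 2024. arXiv:2211.04357.

\bibitem{Chen26} K.~Chen. A note on the logarithmic exponent of Ramsey number $r(4,t)$. arXiv:2610.15293, 2026.

\bibitem{CDM14} J.~Cooper, K.~Dutta and D.~Mubayi. Counting independent sets in triangle-free graphs. \emph{Proc. Amer. Math. Soc.}, 142:3325--3334, 2014.

\bibitem{GM15} M.~Groshaus and L.~Montero. Tight lower bounds on the number of bicliques in false-twin-free graphs. arXiv:1510.01165, 2015.

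\bibitem{HT93} M.~Hujter and Zs.~Tuza. The number of maximal independent sets in triangle-free graphs. \emph{SIAM J. Discrete Math.}, 6:284--288, 1993.

\bibitem{Kim95} J.~H. Kim. The Ramsey number $R(3,t)$ has order of magnitude $t^2/\log t$. \emph{Random Structures Algorithms}, 7:173--207, 1995.

\bibitem{LZ26} Q.~Lin and Q.~Zhang. The logarithmic exponent of the Ramsey number $r(4,t)$. arXiv:2610.17891, 2026.

\bibitem{MM65} J.~W. Moon and L.~Moser. On cliques in graphs. \emph{Israel J. Math.}, 3:23--28, 1965.

\bibitem{OAI5} OpenAI. The sharp logarithmic exponent of $r(5,t)$. Preprint, \url{github.com/openai/math}, 2026.

\bibitem{OAIs} OpenAI. Sharp logarithmic exponents for fixed off-diagonal Ramsey numbers. Preprint, \url{github.com/openai/math}, 2026.

\bibitem{Shearer83} J.~B. Shearer. A note on the independence number of triangle-free graphs. \emph{Discrete Math.}, 46:83--87, 1983.

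\bibitem{TM20} D.~S. Taletski\u{\i} and D.~S. Malyshev. Trees without twin-leaves with smallest number of maximal independent sets. \emph{Discrete Math. Appl.}, 30:53--67, 2020.

\bibitem{TT24} Y.~Tian and J.~Tu. The minimum number of maximal independent sets in graphs with given order and independence number. arXiv:2410.17717, 2024.

\bibitem{TIAS77} S.~Tsukiyama, M.~Ide, H.~Ariyoshi and I.~Shirakawa. A new algorithm for generating all the maximal independent sets. \emph{SIAM J. Comput.}, 6:505--517, 1977.

\bibitem{Wilf86} H.~S. Wilf. The number of maximal independent sets in a tree. \emph{SIAM J. Algebraic Discrete Methods}, 7:125--130, 1986.

\bibitem{Zykov49} A.~A. Zykov. On some properties of linear complexes. \emph{Mat. Sbornik N.S.}, 24(66):163--188, 1949.

\end{thebibliography}

\end{document}
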